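# The sharp time of validity of the second-order correction for Coulomb bosons

Claude

*Autonomous unpublished manuscript*

**Abstract.** Grillakis, Machedon and Margetis approximated the mean-field evolution of a coherent state, in Fock space norm, by a Gaussian state. We determine the long-time error of this approximation for the untruncated Coulomb potential, whenever the Hartree solution disperses at the linear rate. This includes small couplings of either sign. The error is of exact order $(\log t)^3/\sqrt N$, and no other Gaussian state does better. The approximation breaks down at $\log t\sim N^{1/6}$, where a non-Gaussian cubic phase appears. A Dollard-modified approximation remains accurate for all times. For integrable potentials with a Coulomb singularity, we prove the bound $C/\sqrt N$ uniformly in time.

## 1. Introduction

### 1.1 Setting

Let $\mathcal F$ be the bosonic Fock space over $L^2(\mathbb R^3)$, with vacuum $\Omega$, number operator $\mathcal N$ and Weyl operators $W(f)=e^{a^*(f)-a(f)}$. Inner products are antilinear in the first argument. Throughout, $v$ is real and even, and $|v(x)|\le C/|x|$. Put

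$$H_N=d\Gamma(-\Delta)+\frac1NV,\qquad V=\frac12\iint v(x-y)\,a_x^*a_y^*a_ya_x\,dx\,dy .$$

Fix a Schwartz function $\phi_0$ with $\|\phi_0\|_2=1$, and let
$$\Psi_N(t)=e^{-itH_N}W(\sqrt N\phi_0)\Omega .$$
Let $\phi\in C([0,\infty);H^2)$ be the global solution [CG] of the Hartree equation
$$i\partial_t\phi_t=(-\Delta+v*|\phi_t|^2)\phi_t .$$
For a real even function $w$ and a function $u$, set
$$Q(w,u)=\iint w(x-y)\Big[u(x)\bar u(y)a_x^*a_y+\tfrac12u(x)u(y)a_x^*a_y^*+\tfrac12\bar u(x)\bar u(y)a_xa_y\Big]dx\,dy .$$
Let $\mathcal U(t)$ be the propagator of $d\Gamma(-\Delta+v*|\phi_t|^2)+Q(v,\phi_t)$. With $\mu(t)=\frac12\int(v*|\phi_t|^2)|\phi_t|^2$, define
$$\mathcal W_N(t)=e^{iN\int_0^t\mu}\,W(\sqrt N\phi_t),\qquad \Psi_N^{\rm B}(t)=\mathcal W_N(t)\,\mathcal U(t)\Omega,$$
$$E_N(t)=\|\Psi_N(t)-\Psi^{\rm B}_N(t)\|.$$

The state $\Psi_N^{\rm B}$ is the second-order approximation of Grillakis, Machedon and Margetis [GMM1], whose potential is our $-v$. Their equation for the pair kernel says that their state $e^{-B(t)}\Omega$ equals $\mathcal U(t)\Omega$ up to a phase.

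Let $\mathcal G$ be the set of all pure Gaussian states $W(f)\mathbb S\Omega$, where $\mathbb S$ is any Bogoliubov unitary, phases included. It contains the ansatz of [GMM1] for every choice of condensate, pair kernel and phase.

### 1.2 Known results

The coherent state method is due to Hepp [He], Ginibre–Velo [GV] and Rodnianski–Schlein [RS]. The main theorem of [GMM1] is a conditional bound on $E_N$. It gives $E_N\le C/\sqrt N$ for $t\le1$ when $v=\lambda\chi(x)/|x|$, with $\chi\in C_0^\infty$ and $\lambda$ small. The strongest later results known to us on the time dependence are the following.

* **Truncated Coulomb potential.** If $v=\chi(|x|)/|x|\ge0$ with a decreasing cutoff $\chi$, then $E_N(t)\le C\sqrt{(1+t)/N}$ [GMM2].
* **Regular short-range potentials.** Nam, Rademacher and Soffer [NRS] obtain the norm error $C/\sqrt N$ uniformly in time. They take factorized data and a nonnegative, radial, decreasing $v\in C_0^2$.
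* **Untruncated Coulomb potential.** For $N$-particle data, Lewin, Nam and Schlein [LNS] prove norm convergence at fixed times. Mitrouskas, Petrat and Pickl [MPP] obtain the rate $N^{-1/2}$ with an exponential Grönwall factor.

Lee [Le] uses the decay of $\phi_t$ to improve the time dependence of trace norm bounds for Coulomb and Yukawa type potentials. Benedikter, Boccato and Morellini [BBM] obtain a norm error linear in $t$ for a homogeneous confined gas.

For the Coulomb potential the pair creation kernel decays only like $1/t$. Grönwall's inequality then produces a power of $t$, even when $\phi_t$ has optimal decay.

### 1.3 New results

Write $\langle t\rangle=1+t$. Our hypothesis on the Hartree solution is
$$\|\phi_t\|_\infty\le C\langle t\rangle^{-3/2}\qquad(t\ge0).\tag{D}$$

**Proposition 1.** *Condition (D) holds in each of the following cases.*

*(a) $v=\lambda/|x|$ and $|\lambda|\le\lambda_0(\phi_0)$.*

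*(b) $v=\lambda v_0$ with $v_0\in L^1$, and $|\lambda|\le\lambda_0(v_0,\phi_0)$.*

*(c) $v\in L^1$ and $\|\phi_t\|_4\to0$.*

Case (b) contains the potentials of [GMM1]. Case (c) contains those of [GMM2], for which $\|\phi_t\|_4\le Ct^{-9/16}$ by [GMM2, §2]. For the potentials of [NRS], (D) is proved in [GM]. Decay estimates of this kind are well known (see [HN] for (a)), and we include proofs for completeness.

Constants below may depend on $v$ and $\phi_0$, but not on $N$ or $t$.

**Theorem A (sharp error for the Coulomb potential).** *Let $v=\lambda/|x|$ with $\lambda\ne0$, and assume (D). Put $s=\log(1+t)$.*

*(i) For all $t\ge0$ and $N\ge1$,*
$$E_N(t)\le C\,\frac{\langle s\rangle^3}{\sqrt N}.$$

*(ii) There are $c,s_0>0$ such that, for $s_0\le s\le cN^{1/6}$,*
$$E_N(t)\ge\operatorname{dist}(\Psi_N(t),\mathcal G)\ge c\,\frac{s^3}{\sqrt N}.$$

*(iii) There is a self-adjoint operator $X$, cubic in a commuting family of field operators and independent of $N$ and $t$, with $X\Omega\neq0$ and the following property. For every $R>0$ and $s\le RN^{1/6}$,*
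$$\Big\|\Psi_N(t)-\mathcal W_N(t)\,\mathcal U(t)\exp\Big(-\frac{is^3}{3\sqrt N}X\Big)\Omega\Big\|\le C_R\frac{\langle s\rangle^{5/2}}{\sqrt N}.$$

The operator $X$ is defined in (18). Parts (i) and (ii) give, for any sequence of times $\tau_N$,
$$\sup_{t\le \tau_N}E_N(t)\to0\quad\Longleftrightarrow\quad\log(1+\tau_N)=o(N^{1/6}).$$
Part (iii) gives $E_N(t)\sim\frac13\|X\Omega\|\,s^3/\sqrt N$ when $1\ll s\ll N^{1/6}$. It also describes the breakdown: if $s/N^{1/6}\to\kappa$, then
$$\langle\Psi^{\rm B}_N(t),\Psi_N(t)\rangle\to\langle\Omega,e^{-i\kappa^3X/3}\Omega\rangle .$$
This limit tends to $0$ as $\kappa\to\infty$, because a nonconstant Wiener polynomial has an absolutely continuous law [Sh].

To go beyond this time scale, define the unitary lens transform
$$(L_tf)(x)=\langle t\rangle^{-3/2}e^{i|x|^2/(4\langle t\rangle)}f(x/\langle t\rangle).$$
Let $t_N=N^{200}$; the exponent is not optimized. Put $\Psi_N^{\rm D}(t)=\Psi^{\rm B}_N(t)$ for $t\le t_N$, and
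$$\Psi^{\rm D}_N(t)=\Gamma(L_t)\exp\Big(-\frac iN\log\frac{1+t}{1+t_N}\;V\Big)\Gamma(L_{t_N})^*\,\Psi_N^{\rm B}(t_N)\qquad(t\ge t_N).$$
The middle factor is multiplication by an explicit phase of Dollard type [Do].

**Theorem B (Coulomb potential, all times).** *Under the assumptions of Theorem A, for $N\ge2$,*
$$\sup_{t\ge0}\|\Psi_N(t)-\Psi^{\rm D}_N(t)\|\le C\,\frac{(\log N)^3}{\sqrt N}.$$

**Theorem C (screened Coulomb potentials).** *If $v\in L^1$, $|v(x)|\le C/|x|$ and (D) holds, then*
$$\sup_{t\ge0}E_N(t)\le \frac C{\sqrt N}.$$

Theorem C makes the estimates of [GMM1] and [GMM2] uniform in time. For coherent data, it extends the conclusion of [NRS] to singular potentials.

All our results concern coherent initial states, as in [GMM1]. For the untruncated Coulomb potential with large coupling, (D) remains a hypothesis.

**Method.** In expanding coordinates and logarithmic time $s$, the kinetic energy carries a factor $e^{-s}$. The linearized flow is then asymptotically a shear with nilpotent generator. It creates $O(s^2)$ excitations but keeps the density fluctuations bounded. On such a state, the leading part of the cubic interaction commutes with the shear and can be exponentiated. A one-mode analogue is the bending of a coherent state in a Kerr medium [KY].

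## 2. Tools

For $k\in\frac12\mathbb N_0$ put $|\psi|_k=\|(\mathcal N+1)^k\psi\|$, and let $\mathcal D=\bigcap_kD(\mathcal N^k)$. Write
$$q(g)=a^*(g)+a(g),\qquad w_x=w(x-\cdot),\qquad\mathcal C(u)=\int a_x^*\,q(v_xu)\,a_x\,dx .$$

### 2.1 Number estimates

We use the standard bounds
$$\Big\|\int a_x^*\psi(x)\,dx\Big\|^2\le\int|\psi(x)|_{1/2}^2\,dx,\qquad\int|a_x\psi|_k^2\,dx\le|\psi|^2_{k+1/2}.\tag1$$
A normal-ordered monomial of degree $m$ with square-integrable kernel $p$ is bounded from $|\cdot|_{k+m/2}$ to $|\cdot|_k$, with norm at most $C_{k,m}\|p\|_2$. Also,
$$\|\mathcal C(u)\psi\|\lesssim\sup_x\|v_xu\|_2\,|\psi|_{3/2},\qquad\|V\psi\|^2\le\iint v(x-y)^2\,|a_xa_y\psi|_1^2\,dx\,dy.\tag2$$
The first bound in (2) follows from (1). The second follows from $(\sum_{i<j}v_{ij})^2\le\binom n2\sum_{i<j}v_{ij}^2$ on the $n$-particle sector.

### 2.2 Bogoliubov transformations

We recall standard facts; see [GV] and [BPPS, §4]. A unitary $\mathbb S$ *implements* the real-linear map $Sf=\gamma f+\sigma\bar f$ if $\mathbb SW(f)\mathbb S^*=W(Sf)$. In that case
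$$\mathbb S^*a_x\mathbb S=(\gamma a+\sigma a^*)_x,\qquad\mathbb S^*q(g)\mathbb S=q(S^{\mathsf t}g),$$
where $S^{\mathsf t}$ is the transpose for $\operatorname{Re}\langle\cdot,\cdot\rangle$. Moreover,
$$|\mathbb S\psi|_k\le C_k(1+\|\sigma\|_{\rm HS})^{2k}|\psi|_k.\tag3$$
Since $a_x\mathbb S\Omega=\mathbb S\,a^*(\sigma(x,\cdot))\Omega$, every first-order differential operator $J$ in $x$ satisfies
$$\int|Ja_x\mathbb S\Omega|_k^2\,dx\le C_k(1+\|\sigma\|_{\rm HS})^{4k}\|J\sigma\|_{\rm HS}^2.\tag4$$
For any complex-linear $T$, taking antilinear parts gives $\|\sigma\|_{\rm HS}\le\|S-T\|_{\rm HS}$ and $\|J\sigma\|_{\rm HS}\le\|J(S-T)\|_{\rm HS}$.

Let $k_1$ be Hermitian and $k_2$ symmetric, both continuous in time with values in $L^2(\mathbb R^6)$. Then
$$\iint k_1a_x^*a_y+\frac12\iint(k_2a_x^*a_y^*+\text{h.c.})$$
generates a unitary propagator preserving $\mathcal D$. This propagator implements the flow $\dot S=KS$, where $Kf=-i(k_1f+k_2\bar f)$. For $Q(w,u)$,
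$$Kf=-2iu\,\big(w*\operatorname{Re}(\bar uf)\big),\qquad K^2=0.\tag5$$
The last identity holds because $\bar uKf$ is purely imaginary.

### 2.3 Functions of commuting fields

A *real form* is a closed real subspace $\mathfrak r\subset L^2$ on which the inner product is real and for which $L^2=\mathfrak r\oplus i\mathfrak r$. Every family of vectors with real mutual inner products lies in a real form.

Given $\mathfrak r$, the Wiener–Itô–Segal isomorphism identifies $\mathcal F$ with $L^2$ of a Gaussian probability space. The vacuum becomes $1$, and the fields $q(g)$, $g\in\mathfrak r$, become multiplication by real Gaussian variables. The operator $a_x$ becomes the Malliavin derivative, so it obeys the Leibniz and chain rules [Nu, Ch. 1].

A *polynomial of degree at most $m$* is an element $P$ of the sum of the Wiener chaoses of order at most $m$. We regard it as a multiplication operator and write $\|P\|=\|P\Omega\|$. Its normal-ordered kernels have norm $\lesssim\|P\|$, so
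$$|P\psi|_k\lesssim\|P\|\,|\psi|_{k+m/2},\qquad\|PP'\|\lesssim\|P\|\,\|P'\|.\tag6$$
Summing over orthonormal bases extends (6) to Hilbert-space-valued polynomials and tensor products. For an operator $A$, put $[A]=\|A(\mathcal N+1)^{-3/2}\|_{\rm op}$.

**Lemma 2.** *Let $A,A'$ be real polynomials of degree at most $3$, possibly for different real forms. Then $e^{-iA}$ preserves $\mathcal D$, and*
$$|e^{-iA}\psi|_k\le C_k(1+\|A\|)^{2k}|\psi|_{2k},$$
$$\|(e^{-iA}-e^{-iA'})\psi\|\le C\,[A-A']\,(1+\|A\|)^3|\psi|_3 .$$

*Proof.* Write $\partial^j\psi=a_{x_1}\cdots a_{x_j}\psi$. The norm $|\psi|_k$ is equivalent to $\sum_{j\le2k}\|\partial^j\psi\|$. For polynomial $\psi$, the function $e^{iA}\partial^j(e^{-iA}\psi)$ is a linear combination of terms
$$\partial^{j_1}A\otimes\dots\otimes\partial^{j_l}A\otimes\partial^{j_0}\psi,\qquad j_1,\dots,j_l\ge1,\quad j_0+\dots+j_l=j.$$
Each of the first $l$ factors has degree at most $2$ and norm $\lesssim\|A\|$. By (6), the term is bounded by $C\|A\|^l|\psi|_{l+j_0/2}$. The first estimate follows by density.

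The second follows from the first and the identity
$$(e^{-iA}-e^{-iA'})\psi=-i\int_0^1e^{-i(1-r)A'}(A-A')e^{-irA}\psi\,dr.\qquad\square$$

For real $\rho\in L^1$ and a bounded family $g=(g_z)$ in a real form, set
$$X(\rho,g)=\int\rho(z)\,q(g_z)^3\,dz .$$
On bounded sets of data, telescoping gives
$$[X(\rho,g)-X(\rho',g')]\lesssim\|\rho-\rho'\|_1+\sup_z\|g_z-g'_z\|_2.\tag7$$

### 2.4 The fluctuation equation

Let $\mathsf T_t$ be the propagator of $-\Delta+v*|\phi_t|^2$, so that $\phi_t=\mathsf T_t\phi_0$. Define
$$\mathsf D=\Gamma(\mathsf T_t)\,\partial_t\,\Gamma(\mathsf T_t)^* .$$
The precise definition of $\mathcal U$ is $i\mathsf D\,\mathcal U=Q(v,\phi_t)\,\mathcal U$ with $\mathcal U(0)=1$. This equation is covered by §2.2.

The vector $\xi(t)=\mathcal W_N(t)^*\Psi_N(t)$ satisfies
$$i\mathsf D\xi=\mathcal L\xi,\qquad\mathcal L=Q(v,\phi_t)+N^{-1/2}\mathcal C(\phi_t)+N^{-1}V,\qquad\xi(0)=\Omega.\tag8$$
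Indeed, Hardy's inequality gives $\|V\psi\|\le\frac12\|\Delta\psi\|+Cn^4\|\psi\|$ on the $n$-particle sector. Hence $d\Gamma(-\Delta)\Psi_N$ and $V\Psi_N$ are continuous with values in $\mathcal D$, and
$$i\mathsf D\Psi_N=\big(V/N-d\Gamma(v*|\phi_t|^2)\big)\Psi_N .$$
The operator $W(\sqrt N\phi_t)$ commutes with $\mathsf D$ and preserves $\{\psi\in\mathcal D:d\Gamma(-\Delta)\psi\in\mathcal D\}$. The shift $a_x\mapsto a_x+\sqrt N\phi_t(x)$ turns the last generator into $\mathcal L-N\mu$. This proves (8).

Suppose that $\Xi(0)=\Omega$, that $\Gamma(\mathsf T_t)^*\Xi(t)$ is locally Lipschitz, and that $\Xi(t)\in\mathcal D\cap D(V)$ for almost every $t$. Since $\mathcal L$ is symmetric on that domain, the energy estimate of [GMM1] gives
$$\|\xi(t)-\Xi(t)\|\le\int_0^t\|(i\mathsf D-\mathcal L)\Xi\|.\tag9$$

## 3. The Coulomb problem in the lens frame

In §§3–6 we take $v=\lambda/|x|$ and $1+t=e^s$. Set
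$$T_s=L_t^*\mathsf T_t,\qquad u_s=T_s\phi_0,\qquad\rho_s=|u_s|^2,\qquad U_s=v*\rho_s .$$
We have $(i\partial_t+\Delta)L_t=L_t(i\partial_t+\langle t\rangle^{-2}\Delta)$, and $v$ is homogeneous of degree $-1$. Therefore
$$i\partial_sT_s=(-e^{-s}\Delta+U_s)T_s .$$
Condition (D) says that $\sup_s\|u_s\|_\infty<\infty$.

Conjugation by $\Gamma(L_t)$ replaces $\phi_t$ by $u_s$ in $\mathcal L$ and multiplies each term by $e^{-s}$. In §§3–6 we write $\xi(s)$ for $\Gamma(L_t)^*\xi(t)$, and
$$\mathsf D=\Gamma(T_s)\partial_s\Gamma(T_s)^*,\qquad\mathcal L=Q(v,u_s)+N^{-1/2}\mathcal C(u_s)+N^{-1}V .$$
Then (8) and (9) hold in the variable $s$. Finally, define
$$\beta_s=\int_0^sU_r\,dr,\qquad J_s=e^{-i\beta_s}\nabla e^{i\beta_s}=\nabla+i\nabla\beta_s .$$

**Lemma 3.** *Assume (D). Then, for $0\le r\le s$,*
$$\|u_s\|_{H^2}\lesssim\langle s\rangle^2,\qquad\|J_su_s\|_3\lesssim1,\qquad\|J_sT_sT_r^*f\|_2\lesssim\|f\|_2+\|J_rf\|_2 .$$

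*Proof.* Since $\Delta U=-4\pi\lambda\rho$,
$$b:=\sup_s\big(\|\nabla U_s\|_\infty+\|\Delta U_s\|_\infty\big)\le C|\lambda|\big(1+\sup_s\|u_s\|_\infty^2\big).$$
For $f_s=T_sT_r^*f$, commuting derivatives through the equation gives
$$\partial_s\|\nabla f_s\|_2\le b\|f\|_2,\qquad\partial_s\|\Delta f_s\|_2\le2b\|\nabla f_s\|_2+b\|f\|_2 .$$
Thus $u_s$ and $\tilde u_s=e^{i\beta_s}u_s$ have $H^2$ norm at most $C_b\langle s\rangle^2\|u_0\|_{H^2}$. Also $\|\partial_s\tilde u_s\|_2=e^{-s}\|\Delta u_s\|_2$. For $n\le s\le n+1$, interpolation gives
$$\|\tilde u_s-\tilde u_n\|_{H^{7/4}}\le C_b\langle n\rangle^2e^{-n/8}\|u_0\|_{H^2}.$$
Summing, and using $H^{7/4}\subset L^\infty\cap W^{1,3}$, we obtain
$$\|u_s\|_\infty+\|J_su_s\|_3\le C_b\|u_0\|_{H^2}.\tag{10}$$

For the last assertion, compute
$$(i\partial_s+e^{-s}\Delta-U_s)J_sf_s=ie^{-s}\big(2\nabla^2\beta_s\cdot\nabla f_s+(\nabla\Delta\beta_s)f_s\big).$$
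Since $\nabla v\in L^{6/5}+L^2$,
$$\|\nabla^2U_s\|_\infty+\|\nabla\Delta U_s\|_3\lesssim\|\nabla\rho_s\|_2+\|\nabla\rho_s\|_6\lesssim\langle s\rangle^2 .$$
Also $\|f_s\|_6\lesssim\|\nabla f_s\|_2\le\|J_rf\|_2+bs\|f\|_2$. The source term therefore has $L^2$ norm $\lesssim e^{-s}\langle s\rangle^4(\|f\|_2+\|J_rf\|_2)$. Integrating in $s$ finishes the proof. $\square$

*Proof of Proposition 1(a).* The proof of (10) applies on any interval $[0,s_*]$ on which $|\lambda|(1+\|u_s\|_\infty^2)\le1$. It gives $\|u_s\|_\infty\le C_1\|u_0\|_{H^2}$ there, with an absolute constant $C_1$. If $|\lambda|(1+C_1^2\|u_0\|_{H^2}^2)<1$, continuity extends this bound to all $s$. $\square$

### Regularized kernels

Put $v^0=v$ and $v^\epsilon=(1-e^{-|x|/\epsilon})v$ for $0<\epsilon\le1$. Then $|v^\epsilon|\le|v|$, and scaling gives
$$\begin{gathered}\|v-v^\epsilon\|_2\lesssim\epsilon^{1/2},\qquad\|\nabla v^\epsilon\|_2+\|v^\epsilon\|_6+\|vv^\epsilon\|_2\lesssim\epsilon^{-1/2},\\ \|\nabla v^\epsilon\|_\infty+\|\Delta v^\epsilon\|_2\lesssim\epsilon^{-2}.\end{gathered}\tag{11}$$
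Let $Q_s^\epsilon=Q(v^\epsilon,u_s)$, and let $K^\epsilon_s$ be the associated map (5). Put
$$\tilde K_s^\epsilon=T_s^*K_s^\epsilon T_s,\qquad g_{s,z}^\epsilon=T_s^*(v_z^\epsilon u_s).$$
By (D), $\sup_{s,z}\|v_zu_s\|_2<\infty$. Hence $\|g^\epsilon_{s,z}\|_2$ and $\|K_s^\epsilon\|_{\rm HS}$ are uniformly bounded, and
$$\sup_z\|g_{s,z}^\epsilon-g^0_{s,z}\|_2+\|K_s^\epsilon-K_s^0\|_{\rm HS}\lesssim\epsilon^{1/2}.\tag{12}$$

**Lemma 4.** *For $0<\epsilon\le1$,*
$$\|\partial_s\rho_s\|_1+\sup_z\|\partial_sg_{s,z}^\epsilon\|_2+\|\partial_s\tilde K_s^\epsilon\|_{\rm HS}\lesssim\epsilon^{-2}\langle s\rangle^2e^{-s}.\tag{13}$$
*There are limits $\rho_\infty$, $g^\epsilon_{\infty,z}$ and $\tilde K^\epsilon_\infty$ such that, uniformly in $0\le\epsilon\le1$,*
$$\|\rho_s-\rho_\infty\|_1+\sup_z\|g^\epsilon_{s,z}-g^\epsilon_{\infty,z}\|_2+\|\tilde K_s^\epsilon-\tilde K^\epsilon_\infty\|_{\rm HS}\lesssim e^{-s/8}.\tag{14}$$

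*Proof.* We have $\|\partial_s\rho_s\|_1\le2e^{-s}\|\Delta u_s\|_2$ and
$$\partial_sg_{s,z}^\epsilon=-ie^{-s}T_s^*\big(u_s\Delta v_z^\epsilon+2\nabla v_z^\epsilon\cdot\nabla u_s\big).$$
The same computation in two variables applies to the two kernels of $\tilde K^\epsilon_s$. Up to unitary maps, their derivatives are
$$e^{-s}[\Delta_x-\Delta_y,v^\epsilon(x-y)]\,u_s\otimes\bar u_s,\qquad e^{-s}[\Delta_x+\Delta_y,v^\epsilon(x-y)]\,u_s\otimes u_s .$$
Each of these three expressions has norm at most
$$Ce^{-s}\big(\|\Delta v^\epsilon\|_2\|u_s\|_\infty+\|\nabla v^\epsilon\|_\infty\|\nabla u_s\|_2\big).$$
This proves (13).

To compare times $s'\ge s$, replace $\epsilon$ by $\eta=\max(\epsilon,e^{-s/4})$. By (12), this costs $O(e^{-s/8})$. By (13), the remaining difference is $O(\langle s\rangle^2e^{-s/2})$. This proves (14). $\square$

## 4. The Bogoliubov flow is asymptotically a shear

Let $\mathcal U^\epsilon_s$ solve $i\mathsf D\,\mathcal U^\epsilon_s=Q^\epsilon_s\,\mathcal U_s^\epsilon$ with $\mathcal U_0^\epsilon=\Gamma(T_0)$. Thus $\mathcal U_s^0=\Gamma(L_t)^*\mathcal U(t)$. Set
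$$G^\epsilon_s=\mathcal U^\epsilon_s\Omega,\qquad Z^\epsilon_s=e^{isQ_s^\epsilon}G^\epsilon_s .$$
The unitary $\mathcal U_s^\epsilon$ implements $T_sS_s^\epsilon$, where $\partial_sS_s^\epsilon=\tilde K_s^\epsilon S_s^\epsilon$ and $S_0^\epsilon=1$. By (5), $e^{isQ_s^\epsilon}\mathcal U_s^\epsilon$ implements
$$B_s^\epsilon=(1-sK_s^\epsilon)T_sS_s^\epsilon .$$

**Lemma 5.** *There are bounded invertible real-linear maps $M^\epsilon$ such that, uniformly in $0\le\epsilon\le1$,*
$$\|T_s^*B_s^\epsilon-M^\epsilon\|_{\rm HS}\lesssim e^{-s/10},\qquad|Z^\epsilon_s|_k\lesssim1,\qquad|G^\epsilon_s|_k\lesssim\langle s\rangle^{2k}.\tag{15}$$
*For $0<\epsilon\le1$,*
$$\int|J_sa_xZ^\epsilon_s|_k^2\,dx\lesssim\frac{\langle s\rangle^2}\epsilon,\qquad\int|\nabla_xa_xG^\epsilon_s|_k^2\,dx\lesssim\frac{\langle s\rangle^{4k+4}}\epsilon,\tag{16}$$
$$\|G^\epsilon_s-G^0_s\|\lesssim s\,\epsilon^{1/2}.\tag{17}$$

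*Proof.* We omit the superscript $\epsilon$. By (5) and (14), $\tilde K_\infty^2=0$. Write $S_s=(1+s\tilde K_\infty)M_s$. Then $M_0=1$ and
$$\partial_sM_s=(1-s\tilde K_\infty)(\tilde K_s-\tilde K_\infty)(1+s\tilde K_\infty)M_s .$$
The coefficient has Hilbert–Schmidt norm $\lesssim\langle s\rangle^2e^{-s/8}$. By Grönwall's inequality, $M_s$ and $M_s^{-1}$ are bounded and $\|M_s-1\|_{\rm HS}\lesssim1$. Moreover $\|M_s-M\|_{\rm HS}\lesssim e^{-s/10}$ for an invertible limit $M$. Since
$$T_s^*B_s=M_s-s(\tilde K_s-\tilde K_\infty)S_s,$$
we obtain the first bound in (15), and also $\|B_s-T_s\|_{\rm HS}\lesssim1$.

Because $K_s^2=0$, we have $K_sT_sS_s=K_sB_s$. Therefore
$$T_sS_s-T_s=\int_0^sT_sT_r^*K_rB_r\,dr,\qquad B_s=T_sS_s-sK_sB_s .$$
In particular, $\|T_sS_s-T_s\|_{\rm HS}\lesssim s$. The other two bounds in (15) now follow from (3).

By (11) and Lemma 3,
$$\|J_rK_r\|_{\rm HS}\lesssim\sup_y\|J_r(v^\epsilon_yu_r)\|_2\le\|\nabla v^\epsilon\|_2\|u_r\|_\infty+\|v^\epsilon\|_6\|J_ru_r\|_3\lesssim\epsilon^{-1/2}.$$
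The two identities above and the last assertion of Lemma 3 then give
$$\|J_s(T_sS_s-T_s)\|_{\rm HS}+\|J_s(B_s-T_s)\|_{\rm HS}\lesssim s\,\epsilon^{-1/2}.$$
Together with (4) and $\|\nabla\beta_s\|_\infty\lesssim s$, this proves (16).

Finally, write $u_s=\omega|u_s|$ with $|\omega|=1$. Both $Q^\epsilon_s$ and $Q^0_s$ are real polynomials for the real form
$$\mathfrak r_s=\omega L^2(\mathbb R^3;\mathbb R).$$
Hence $Q^\epsilon_s-Q^0_s$ commutes with $e^{-isQ_s^\epsilon}$, and
$$\|(Q_s^\epsilon-Q_s^0)G_s^\epsilon\|=\|(Q^\epsilon_s-Q^0_s)Z_s^\epsilon\|\lesssim\epsilon^{1/2}.$$
The energy estimate for the generator $Q_s^0$ gives (17). $\square$

### The limiting cubic operator

For $0\le\delta\le1$, put
$$\Phi^\delta_z=q(v^\delta_zu_s),\qquad X_s^\delta=\int\rho_s(z)(\Phi_z^\delta)^3\,dz .$$
These are real polynomials for $\mathfrak r_s$, so they commute with $e^{isQ_s^0}$. Therefore
$$(\mathcal U_s^0)^*\Phi_z^\delta\,\mathcal U^0_s=q\big((T_s^*B^0_s)^{\mathsf t}g_{s,z}^\delta\big).$$
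These fields commute for different $z$, so the vectors on the right have real mutual inner products. For $\delta=0$, these vectors converge as $s\to\infty$ to $h_z=(M^0)^{\mathsf t}g^0_{\infty,z}$. The $h_z$ thus lie in a real form, and we define
$$X=\int\rho_\infty(z)\,q(h_z)^3\,dz .\tag{18}$$
By (7), (12), (14) and (15),
$$\big[(\mathcal U^0_s)^*X_s^\delta\,\mathcal U^0_s-X\big]\lesssim\delta^{1/2}+e^{-s/10}.\tag{19}$$

We check that $X\Omega\ne0$. Let $f_*$ be the projection of $(M^0)^{-1}\phi_0$ onto the closed real span of the $h_z$, orthogonal for $\operatorname{Re}\langle\cdot,\cdot\rangle$. Then
$$\langle f_*,h_z\rangle=\operatorname{Re}\langle\phi_0,g^0_{\infty,z}\rangle=\lim_{s\to\infty}\langle u_s,v_zu_s\rangle=(v*\rho_\infty)(z).$$
The last step uses that $\rho_s$ converges in $L^1$ and is bounded in $L^\infty$. Since $\rho_\infty$ is a probability density, $v*\rho_\infty$ has the strict sign of $\lambda$. Thus
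$$\tfrac16\langle a^*(f_*)^3\Omega,X\Omega\rangle=\int\rho_\infty\,(v*\rho_\infty)^3\ne0.\tag{20}$$

## 5. Proof of Theorem A

### Part (iii)

Constants in this part may depend on $R$. Fix a final time $s_1\le RN^{1/6}$ and put $\ell=\langle s_1\rangle$. We may assume $\ell^5\le N$, since otherwise the claim is trivial. Choose
$$\epsilon=\frac{\ell^3}N,\qquad\delta=\frac1\ell,\qquad\theta(s)=\frac{s^3}{3\sqrt N}.$$
Then $\epsilon\le\delta\le1$, and $\theta\lesssim1$ on $[0,s_1]$. Our trial state is
$$\Xi(s)=e^{-i\theta X_s^\delta}G^\epsilon_s=e^{-iA}Z,\qquad A=sQ_s^\epsilon+\theta X^\delta_s,\quad Z=Z_s^\epsilon .$$
Here $A$ is a real polynomial for $\mathfrak r_s$, and $\|A\|\lesssim\ell$.

**Step 1: the time derivative.** We have
$$\Gamma(T_s)^*\Xi=e^{-i\theta X(\rho_s,g_s^\delta)}\,\Gamma(T_s)^*G_s^\epsilon .$$
By Lemma 2, (7) and (13), this curve is locally Lipschitz. In its difference quotient, vary first $X(\rho_s,g^\delta_s)$, and then $\theta$ and $\Gamma(T_s)^*G_s^\epsilon$. Since $Q^\epsilon_s$ commutes with $e^{-i\theta X^\delta_s}$, we get, for almost every $s$,
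$$i\mathsf D\Xi=\big(Q_s^\epsilon+N^{-1/2}s^2X_s^\delta\big)\Xi+\mathcal E,$$
$$\|\mathcal E\|\lesssim\theta\,\delta^{-2}\langle s\rangle^2e^{-s}|G_s^\epsilon|_3\lesssim N^{-1/2}\ell^2\langle s\rangle^{11}e^{-s}.$$
Thus
$$(i\mathsf D-\mathcal L)\Xi=\mathcal E+(Q_s^\epsilon-Q_s^0)\Xi+N^{-1/2}\big(s^2X_s^\delta-\mathcal C(u_s)\big)\Xi-N^{-1}V\Xi.\tag{21}$$
We show that each of the last three terms has norm $\lesssim\ell^{3/2}N^{-1/2}$.

**Step 2: the quadratic term.** By commutativity and (15),
$$\|(Q_s^\epsilon-Q_s^0)\Xi\|=\|(Q^\epsilon_s-Q^0_s)Z\|\lesssim\epsilon^{1/2}=\ell^{3/2}N^{-1/2}.$$

**Step 3: the cubic term.** Write $u=u_s$ and $\rho=\rho_s$. The chain rule gives
$$a_xe^{-iA}=e^{-iA}\big(a_x-iu(x)F_x\big),\qquad F_x=s\Phi^\epsilon_x+3\theta\int\rho(z)v^\delta(z-x)(\Phi^\delta_z)^2\,dz .$$
The function $|v|*\rho$ is bounded. Hence, uniformly in $x$,
$$\|F_x-s\Phi_x^\epsilon\|\lesssim1,\qquad\|F_x\|\lesssim\ell .$$
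The field $\Phi_x^0$ commutes with $e^{-iA}$. Pairing with vectors of $\mathcal D$ therefore shows that
$$e^{iA}\mathcal C(u)\Xi=\mathcal C(u)Z-i\!\int\! u(x)\,a_x^*\Phi^0_xF_xZ\,dx+i\!\int\!\bar u(x)F_x\Phi^0_x\,a_xZ\,dx+\int\!\rho(x)F_x^2\Phi^0_xZ\,dx .$$
By (1), (2), (6) and (15), the first three terms have norm $\lesssim\ell$. By (6) and (12),
$$\|F_x^2\Phi_x^0-s^2(\Phi_x^\delta)^3\|\lesssim\ell+\ell^2(\epsilon^{1/2}+\delta^{1/2})\lesssim\ell^{3/2}.$$
Consequently,
$$\|(\mathcal C(u)-s^2X^\delta_s)\Xi\|\lesssim\ell^{3/2}.$$

**Step 4: the quartic term.** We have $[a_x,F_y]=u(x)F_{xy}$, where
$$F_{xy}=s\,v^\epsilon(x-y)+6\theta\int\rho(z)v^\delta(z-x)v^\delta(z-y)\Phi_z^\delta\,dz .$$
By Cauchy–Schwarz in $z$, $\|F_{xy}\|\lesssim\ell|v^\epsilon(x-y)|+1$. Applying the chain rule twice gives $a_xa_y\Xi=e^{-iA}Y_{xy}$, with
$$Y_{xy}=a_xa_yZ-iu(x)F_xa_yZ-iu(y)F_ya_xZ-u(x)u(y)(F_xF_y+iF_{xy})Z .$$
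By (2) and Lemma 2,
$$\|V\Xi\|\lesssim\ell^2\Big(\iint v(x-y)^2|Y_{xy}|_2^2\,dx\,dy\Big)^{1/2}.$$
We estimate the terms of $Y_{xy}$ in this weighted norm.

* For $a_xa_yZ$, apply Hardy's inequality in $x$ to $e^{i\beta_s(x)}a_ya_xZ$. With (1) and (16), the contribution is at most
$$C\Big(\int|J_sa_xZ|_{5/2}^2\,dx\Big)^{1/2}\lesssim\ell\epsilon^{-1/2}.$$
* Each of the next two terms contributes $\lesssim\ell\sup_y\|v_yu\|_2\,|Z|_{7/2}\lesssim\ell$.
* The term with $F_xF_y$ contributes $\lesssim\ell^2$.
* The term with $F_{xy}$ contributes $\lesssim\ell\|u\|_\infty\|vv^\epsilon\|_2+1\lesssim\ell\epsilon^{-1/2}$.

Thus $\Xi\in D(V)$. Using $\ell^5\le N$, we find
$$N^{-1}\|V\Xi\|\lesssim N^{-1}(\ell^3\epsilon^{-1/2}+\ell^4)\lesssim\ell^{3/2}N^{-1/2}.$$

**Step 5: conclusion.** Integrating (21) and using (9) gives
$$\|\xi(s_1)-\Xi(s_1)\|\lesssim\ell^{5/2}N^{-1/2}.$$
Now take $s=s_1$. By (17), replacing $G^\epsilon_s$ by $G^0_s$ in $\Xi$ costs at most $C\ell\epsilon^{1/2}=C\ell^{5/2}N^{-1/2}$. By Lemma 2 and (19),
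$$\|e^{-i\theta X_s^\delta}\mathcal U^0_s\Omega-\mathcal U_s^0e^{-i\theta X}\Omega\|\lesssim\theta\,(\delta^{1/2}+e^{-s/10})\lesssim\ell^{5/2}N^{-1/2}.$$
Applying the unitary $\mathcal W_N(t)\Gamma(L_t)$ proves (iii).

### Part (i)

For $s\le N^{1/6}$, use (iii) and $\|(e^{-i\theta X}-1)\Omega\|\le\theta\|X\Omega\|$. For $s>N^{1/6}$, use $E_N\le2$.

### Part (ii)

With $f_*$ as in (20), define
$$p_n(\psi)=\frac1{n!}\langle a^*(f_*)^n\Omega,\psi\rangle,\qquad\mathfrak d=p_0^2p_3-p_0p_1p_2+\tfrac13p_1^3 .$$
The functional $\mathfrak d$ is Lipschitz on the unit ball of $\mathcal F$.

Every pure Gaussian state is a multiple of $\exp\big(a^*(f)+\frac12\iint k\,a_x^*a_y^*\big)\Omega$ for some $f$ and $k$. Its generating function therefore has the form $\sum_np_nz^n=p_0e^{c_1z+c_2z^2}$, so
$$p_1=p_0c_1,\qquad p_2=p_0(c_2+c_1^2/2),\qquad p_3=p_0(c_1c_2+c_1^3/6).$$
It follows that $\mathfrak d=0$ on $\mathcal G$.

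On the other hand, $e^{-i\theta X}\Omega=\Omega-i\theta X\Omega+O(\theta^2)$. Hence
$$\mathfrak d(e^{-i\theta X}\Omega)=-i\theta\,p_3(X\Omega)+O(\theta^2),$$
and $p_3(X\Omega)\ne0$ by (20). So there is $c'>0$ such that $\operatorname{dist}(e^{-i\theta X}\Omega,\mathcal G)\ge c'\theta$ for all small $\theta\geq 0$.

The unitary $\mathcal W_N(t)\,\mathcal U(t)$ maps $\mathcal G$ onto itself. For $s\le cN^{1/6}$ with $c$ small, part (iii) therefore gives
$$\operatorname{dist}(\Psi_N(t),\mathcal G)\ge\frac{c's^3/3-C\langle s\rangle^{5/2}}{\sqrt N}.$$
Taking $s_0$ large and decreasing $c$ proves (ii). $\square$

## 6. Proof of Theorem B

For $1+t=e^s$ and $1+t'=e^r$, let
$$\mathcal P(s,r)=\Gamma(L_t)^*e^{-i(t-t')H_N}\Gamma(L_{t'}).$$
On each sector this propagator has generator $-e^{-s}\Delta+V/N$. The corresponding Duhamel identity follows from the lens identity on Schwartz functions, and extends to $H^2$ by density.

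**Lemma 6.** *For an $n$-particle function $\psi\in H^1(\mathbb R^{3n})$ and $0\le r\le s$,*
$$\|\mathcal P(s,r)\psi-e^{-i(s-r)V/N}\psi\|\le Cn^4e^{-r/32}\|\psi\|_{H^1}.$$

*Proof.* Let $\psi_1$ be the Fourier truncation of $\psi$ to frequencies at most $e^{r/32}$. Then
$$\|\psi-\psi_1\|\le e^{-r/32}\|\psi\|_{H^1},\qquad\Lambda:=\|(1-\Delta)\psi_1\|\le2e^{r/32}\|\psi\|_{H^1}.$$
Sobolev embedding in one variable gives $\|w(x_i-x_j)\psi_1\|\lesssim\|w\|_2\Lambda$ for $w\in L^2(\mathbb R^3)$.

Put $\eta(s)=e^{-s/8}$, and define
$$V_s=\sum_{i<j}v^{\eta(s)}(x_i-x_j),\qquad\Theta_s=\frac1N\int_r^sV_{s'}\,ds',\qquad\chi_s=e^{-i\Theta_s}\psi_1 .$$
By (11),
$$\|(V-V_s)\chi_s\|\lesssim n^2e^{-s/16}\Lambda,\qquad\|\nabla\Theta_s\|_\infty\lesssim n^2e^{s/4},\qquad\|(\Delta\Theta_s)\psi_1\|\lesssim n^2e^{s/4}\Lambda .$$
The last two bounds imply $e^{-s}\|\Delta\chi_s\|\lesssim n^4e^{-s/2}\Lambda$.

By Duhamel's formula, $\chi_s$ is within $Cn^4e^{-r/16}\Lambda$ of both $\mathcal P(s,r)\psi_1$ and $e^{-i(s-r)V/N}\psi_1$. This proves the lemma. $\square$

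For $t\le t_N$, Theorem B follows from Theorem A(i). For later times, let $r=\log(1+t_N)$ and
$$\psi=e^{iN\int_0^{t_N}\mu}\,W(\sqrt Nu_r)\,G_r^{1/N}.$$
By Theorem A(i) and (17), both $\Gamma(L_{t_N})^*\Psi_N(t_N)$ and $\Gamma(L_{t_N})^*\Psi^{\rm B}_N(t_N)$ are within $C\langle r\rangle^3/\sqrt N$ of $\psi$. By unitarity, it remains to compare the two evolutions on $\psi$.

For $W=W(\sqrt Nu_r)$ we have
$$|W\zeta|_4\lesssim N^4|\zeta|_4,\qquad\nabla_xa_xW=W\big(\nabla_xa_x+\sqrt N\nabla u_r(x)\big).$$
Summing Lemma 6 over the sectors and using Lemma 3, (15) and (16), we obtain
$$\|\mathcal P(s,r)\psi-e^{-i(s-r)V/N}\psi\|\lesssim e^{-r/32}\Big(|\psi|_4^2+\int|\nabla_xa_x\psi|_4^2\,dx\Big)^{1/2}\lesssim e^{-r/32}N^{9/2}\langle r\rangle^{10}.$$
Since $e^{-r/32}\le N^{-25/4}$ and $\langle r\rangle\lesssim\log N$, the right side is $O(N^{-1})$, uniformly in $s\ge r$. $\square$

## 7. Integrable potentials

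We return to the original frame and write $U=v*|\phi_t|^2$. The assumptions $v\in L^1$ and $|v|\le C/|x|$ imply $v\in L^2$.

### Proof of Theorem C

Let $k_1=v(x-y)\phi_t(x)\bar\phi_t(y)$ and $k_2=v(x-y)\phi_t(x)\phi_t(y)$. Let $|k_j|$ denote the operator with kernel $|k_j(x,y)|$. By Young's inequality and (D),
$$\|U\|_2+\|U\|_\infty+\sup_x\|v_x\phi_t\|_2+\|k_j\|_{\rm HS}+\big\||k_j|\big\|_{L^2\to L^1}\lesssim\langle t\rangle^{-3/2}.\tag{22}$$

Let $\mathcal U(t)$ implement $f\mapsto\gamma f+\sigma\bar f$, and put $G=\mathcal U(t)\Omega$. Since $\|k_j\|_{\rm HS}$ is integrable in time, Grönwall's inequality gives $\|\gamma\|_{\rm op}+\|\sigma\|_{\rm HS}\lesssim1$. By (2) and (3),
$$\|\mathcal C(\phi_t)G\|\lesssim\langle t\rangle^{-3/2}.$$
In view of (9), it suffices to show that $\int_0^\infty\|VG\|\,dt<\infty$.

Let $\alpha=\gamma\sigma^T$, where $T$ denotes transposition of kernels, and let $b(x)=\|\sigma(x,\cdot)\|_2$. Then
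$$a_xa_yG=\mathcal U(t)\Big(\alpha(x,y)\Omega+a^*(\sigma(x,\cdot))\,a^*(\sigma(y,\cdot))\Omega\Big).$$
Hence (2) and (3) give
$$\|VG\|\lesssim\|v(x-y)\alpha\|_2+\|v(x-y)b(x)b(y)\|_2.\tag{23}$$
The linearized equation, with $\alpha=\alpha^T$ and $\gamma\gamma^*=1+\sigma\sigma^*$, yields
$$(i\partial_t+\Delta_x+\Delta_y)\alpha=k_2+F_1+F_1^T,\qquad F_1=(U+k_1)\alpha+k_2\bar\sigma\sigma^T,$$
$$(i\partial_t+\Delta_x)\sigma=F_2,\qquad F_2=(U+k_1)\sigma+k_2\bar\gamma .$$
Both $\alpha$ and $\sigma$ vanish initially. By (22), all the sources are $O(\langle t\rangle^{-3/2})$ in $L^2(\mathbb R^6)$. By (22) and (D), we also have
$$\|F_1\|_{L^1_xL^2_y}+\|F_2\|_{L^2\to L^1}+\int\|k_2(y+z,y)\|_{L^2_y}\,dz\lesssim\langle t\rangle^{-3/2}.\tag{24}$$

We need the following two-body dispersive estimate, of the type used in [IO]:
$$\sup_z\big\|(e^{i\tau(\Delta_x+\Delta_y)}f)(y+z,y)\big\|_{L^2_y}\lesssim\tau^{-3/2}\min\Big\{\|f\|_{L^1_xL^2_y},\ \|f\|_{L^1_yL^2_x},\ \int\|f(y+z,y)\|_{L^2_y}dz\Big\}.\tag{25}$$
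For the first norm, bound the solution pointwise by $C\tau^{-3/2}\int|(e^{i\tau\Delta_y}f)(x',y)|\,dx'$ and use Minkowski's inequality. The second case is symmetric. For the third, use relative and centre-of-mass coordinates.

For $t\in[n,n+1]$, split the Duhamel integrals at time $\max(n-1,0)$. Write $\alpha=\alpha_1+\alpha_2$ and $\sigma=\sigma_1+\sigma_2$, where index $1$ denotes the earlier part. Put $b_j(x)=\|\sigma_j(x,\cdot)\|_2$.

*Earlier part.* Use (24), (25) and the identity $\|b_1\|_\infty=\|\sigma_1\|_{L^2\to L^\infty}$. This norm of $\sigma$ is the one used in [NRS]. We obtain
$$\|v(x-y)\alpha_1\|_2+\|b_1\|_\infty\lesssim\int_0^{\max(n-1,0)}(t-r)^{-3/2}\langle r\rangle^{-3/2}\,dr\lesssim\langle n\rangle^{-3/2}.$$

*Recent part.* Use the smoothing estimate proved in [GMM1, §7] and the Strichartz estimate:
$$\big\||x-y|^{-1}e^{it(\Delta_x+\Delta_y)}f\big\|_{L^2_{t,x,y}}\lesssim\|f\|_2,\qquad\|e^{it\Delta_x}f\|_{L^4_tL^3_xL^2_y}\lesssim\|f\|_2 .$$
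With Minkowski's inequality they give, on $[n,n+1]$,
$$\|v(x-y)\alpha_2\|_{L^2_{t,x,y}}+\|b_2\|_{L^4_tL^3_x}+\|b_2\|_{L^\infty_tL^2_x}\lesssim\langle n\rangle^{-3/2}.$$

Since $b\le b_1+b_2$, the Hardy–Littlewood–Sobolev inequality gives
$$\|v(x-y)b(x)b(y)\|_2\lesssim\|v\|_2\|b_1\|_\infty\big(\|b\|_2+\|b_2\|_2\big)+\|b_2\|_3^2 .$$
Inserting these bounds in (23) yields $\int_n^{n+1}\|VG\|\,dt\lesssim\langle n\rangle^{-3/2}$. This is summable in $n$. $\square$

### Proof of Proposition 1(b) and (c)

Energy conservation and Hardy's inequality bound $\|\phi_t\|_{H^1}$ uniformly in time. In case (b) the bound is also uniform for $|\lambda|\le1$. The function $m(t)=\|\phi_t\|_\infty$ is locally bounded, and
$$\|U\phi\|_1\le\|v\|_1m,\qquad\|U\phi\|_{W^{1,4/3}}\lesssim\|U\|_4\|\phi\|_{H^1}+\|\nabla U\|_2\|\phi\|_4\lesssim\|v\|_1\|\phi\|_4\,m .$$
Duhamel's formula, the free dispersive estimates and $W^{1,4}\subset L^\infty$ give
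$$m(t)\le C\langle t\rangle^{-3/2}+C\|v\|_1\int_0^t\kappa(t,r)\,m(r)\,dr,$$
where
$$\kappa(t,r)=\min\big\{(t-r)^{-3/2},\ \|\phi_r\|_4(t-r)^{-3/4}\big\}.$$
We have $\int_0^\infty\min\{\tau^{-3/2},\eta\tau^{-3/4}\}\,d\tau=C\eta^{2/3}$. Splitting the integral at $r=t/2$ when $t\ge2$ therefore gives
$$\sup_{t\ge t_0}\ \langle t\rangle^{3/2}\int_{t_0}^t\kappa(t,r)\langle r\rangle^{-3/2}\,dr\lesssim\langle t_0\rangle^{-1/2}+\sup_{r\ge t_0}\|\phi_r\|_4^{2/3}.$$
Multiplied by $C\|v\|_1$, this quantity is at most $\frac12$ in both cases. In case (b), take $t_0=0$ and $\lambda$ small. In case (c), take $t_0$ large.

The part of the Duhamel integral with $r\le t_0$ is at most $C_{t_0}\langle t\rangle^{-3/2}$. Hence $m_*(\tau)=\sup_{t\le\tau}\langle t\rangle^{3/2}m(t)$ satisfies $m_*(\tau)\le C+\frac12m_*(\tau)$ for every $\tau$. This proves (D). $\square$
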